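# The Haldane Phase of Fermi-Hubbard Ladders at Every Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum gas microscopy has revealed the hidden order of the Haldane phase in half-filled Fermi-Hubbard ladders [1]. The evidence that this order survives charge fluctuations comes from short ladders and from numerics. Here we prove that it survives for ladders of any length and for every interaction $U\ge0$, whenever the rung tunnelling $t_\perp$ exceeds twice the leg tunnelling $t_\parallel$. The ground state is unique, and the spectral gap is at least of order $t_\perp^2/(t_\perp+U)$. The topological string correlator has a lower bound independent of distance and of $U$, while the trivial one decays exponentially. The band insulator and the Heisenberg limit are thus connected without a phase transition. For bounds uniform in $U$, the threshold $t_\perp=2t_\parallel$ is sharp.

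---

The Haldane phase has no local order parameter and is recognised by string correlations [2]. Charge fluctuations endanger this distinction, because they allow the two conventional spin strings to order at the same time [3]. On a bipartite lattice, an antiunitary sublattice symmetry can protect the phase instead [4]. Sompet et al. built string correlators for this situation from the parity of the spin-down atoms [1]. They measured them on ladders of five unit cells and extended the picture to infinite ladders by density-matrix renormalisation. Earlier numerical [5] and field-theoretical [6] studies had predicted a gap for every $U>0$.

Proofs cover much less. Convergent expansions apply near decoupled rungs or near a free band insulator [7]. The recent computer-assisted proof of the spin-1 Haldane gap [8] has been adapted to the Heisenberg ladder with $J_\perp=4J_\parallel$ and to some fermionic models [9], but it needs a finite-size certificate for the parameters in question. For the Hubbard model, a charge gap is known at sufficiently large $U$ [10], and a Lee–Yang theorem gives a gap in an external field [11]. None of these results controls the spin gap or the string order of the Hubbard ladder at intermediate coupling.

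We study an open ladder with sites $i=(x,y)$, where $x=1,\dots,L$ and $y=0,1$. Its Hamiltonian, acting on the whole Fock space, is

$$
H=-\sum_{\langle ij\rangle,s}t_{ij}\,(c^\dagger_{is}c_{js}+\mathrm{h.c.})+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\tag{1}
$$

with $t_{ij}=t_\perp$ on rungs and $t_{ij}=t_\parallel$ on legs. As in Ref. [1], the $k$th unit cell is either the rung $\{(k,0),(k,1)\}$ or the diagonal $\{(k,0),(k+1,1)\}$. Let $S^z_k$ be its spin and $P^\downarrow_k$ its spin-down parity. The ground-state string correlators are

$$
g_{\mathcal O,P^\downarrow}(d)=\Big\langle \mathcal O_k\prod_{l=k+1}^{k+d-1}P^\downarrow_l\;\mathcal O_{k+d}\Big\rangle,\qquad \mathcal O\in\{\mathbb 1,S^z\}.\tag{2}
$$

**Theorem.** *Let $t_\perp>2t_\parallel>0$. There is a constant $c>0$, depending only on $t_\perp/t_\parallel$, such that the following holds for all $U\geq0$, all $L$ and all strings that fit in the ladder.*

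*(i) The ground state is unique and half filled. The gap to all other states obeys*

$$
\Delta\ge \frac{c\,t_\perp^2}{t_\perp+U}.\tag{3}
$$

*(ii) For diagonal cells, $(-1)^d g_{S^z,P^\downarrow}(d)\ge c$. For rung cells, $(-1)^{d-1}g_{\mathbb 1,P^\downarrow}(d)\ge c$.*

*(iii) The other two correlators, $g_{\mathbb 1,P^\downarrow}$ for diagonal cells and $g_{S^z,P^\downarrow}$ for rung cells, are at most $Ce^{-d/\xi}$ in modulus. Here $C$ and $\xi$ depend only on the couplings.*

Parts (ii) and (iii) are the bulk criterion by which Ref. [1] identifies diagonal cells as topological and rung cells as trivial. The range of tunnellings cannot be enlarged in this statement. At $U=0$ the one-particle energies are $\pm[t_\perp+2t_\parallel\cos(\pi n/(L+1))]$, so the gap closes as $L\to\infty$ if $t_\perp\le2t_\parallel$. The order $t_\perp^2/U$ of the gap at large $U$ is also optimal.

The proof, given in the Supplementary Information, starts from the hopping matrix between the two sublattices. For $t_\perp>2t_\parallel$ this matrix is uniformly positive definite, which makes the ladder reflection positive [12] under exchange of the sublattices. The positivity has a margin, so each rung behaves as if it were subject to small random $SU(2)$ rotations in imaginary time. Because rotations do not commute, this noise screens every smooth gauge field at large scales. A Peierls argument turns the screening into spin and charge gaps and into string order. A Lee–Yang argument then excludes low-lying singlets.

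The idea of generating a twist from commutators of rotations on many scales comes from Polyakov's work [13] and its recent rigorous treatment for classical $O(n)$ models [14]; see also Ref. [15]. We prove the version needed here from scratch, without correlation inequalities. Treating rare stiff regions as percolation clusters follows Ref. [16].

The theorem concerns bulk order at zero temperature in ladders with straight ends. It does not treat the edge spectrum of tilted terminations. It covers the setting $t_\perp/t_\parallel=3$ of Ref. [1], but not the interaction scan at $t_\perp/t_\parallel\approx1.1$. For $t_\perp<2t_\parallel$ the free ladder is a metal, and a proof for all $U>0$ will need a different source of positivity.

## Supplementary Information

We set $t_\perp=1$ and $t=t_\parallel<1/2$. Constants $C,c>0$ may change from line to line. They never depend on $L$ or on the inverse temperature $\beta$, and they depend on $U$ only in the last section.

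### Majorana form and reflection positivity

Let $\epsilon_i=(-1)^{x+y}$. On the site of rung $x$ with $\epsilon_i=1$, write $c_\uparrow=(\gamma^1_x+i\gamma_x^2)/2$ and $c_\downarrow=(\gamma_x^3+i\gamma_x^4)/2$. On the other site, use the same expressions with Majorana operators $\tilde\gamma^\mu_x$ and an overall factor $i$.

Let $\theta$ be the antilinear automorphism exchanging $\gamma$ and $\tilde\gamma$. For a polynomial $F$ in the $\gamma$'s of parity $|F|\in\{0,1\}$, put $\Theta(F)=i^{|F|}F\,\theta(F)$. The anticommutation relations give

$$
\Theta(F)\Theta(F')=\Theta(FF'),\qquad \operatorname{Tr}\Theta(F)\ge0 .
$$

Sums of such operators therefore form a closed convex cone $\mathcal K$ that is stable under products and has non-negative trace [12].

With $G_x=\gamma^1_x\gamma^2_x\gamma^3_x\gamma^4_x$, we have $H=\sum_xh_x-\sum_{x<L}V_x$, where

$$
h_x=-\frac{m_x}2\sum_\mu\Theta(\gamma_x^\mu)-\frac U4\big(G_x+\theta(G_x)\big),\qquad V_x=\frac t2\sum_\mu\Theta(\gamma^\mu_x+\gamma^\mu_{x+1})\in\mathcal K.\tag{S1}
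$$

Here $m_x$ equals $1$ minus $t$ times the number of neighbouring rungs. The hypothesis of the theorem gives $m_x\geq 1-2t>0$.

Each term in (S1) is invariant under $SO(4)$ rotations of the index $\mu$. We use three actions of $SU(2)$: spin, pseudospin (with generator $\eta_i^z=(n_i-1)/2$), and the *mixed* action that rotates $\mu=2,3,4$. Fix any one of them.

Identify $SU(2)$ with the unit quaternions, with imaginary units $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Let $\Gamma_x(g)$ be the action on rung $x$, with generators $\mathbf J_x$, and put $R_x=\Gamma_x(\mathbf e_3)=e^{i\pi J^z_x}$. Every $\Gamma_x(g)$ equals $\Theta(F)$ with $F$ the exponential of a bilinear, so it lies in $\mathcal K$. For the mixed action, $R_x$ is minus the spin-down parity of the rung.

### Positivity margin on a single rung

*For every $\delta>0$ there is $\kappa>0$ such that, with $\tau=\delta(1+U)$,*

$$
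e^{-\tau h_x+\kappa \mathbf J_x^2}\in\mathcal K\qquad\text{for all }U\ge0.\tag{S2}
$$

We drop the index $x$. Expanding $F$ in monomials identifies the cone of one rung with the pairs of positive semidefinite matrices indexed by the even and by the odd monomials. Its real span $\mathcal V$ is an algebra. It contains $\mathbf J^2$, as one sees by differentiating $\Gamma(g)$.

Expanding in $m$ writes $e^{-\tau h}$ as a positive combination of the $\Theta(F)$ with

$$
F=e^{\tau_0UG/4}\gamma^{\mu_1}e^{\tau_1UG/4}\cdots\gamma^{\mu_n}e^{\tau_nUG/4},\qquad \textstyle\sum_k\tau_k=\tau .
$$

These $F$ span the algebra, since for $\tau_0\to\tau$ they tend to $e^{\tau UG/4}$ times an arbitrary monomial. Hence $e^{-\tau h}$ is an interior point of the cone in $\mathcal V$. By compactness, (S2) holds for small $\kappa$ on any bounded range of $U$.

For large $U$ we diagonalise $h$. The top eigenvector $\Omega_0$ of $\sum_\mu\Theta(\gamma^\mu)$ has the projector $\prod_\mu[1+\Theta(\gamma^\mu)]/2$. Its coefficient matrices are multiples of the identity, so it is an interior point.

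Let $\Pi_{1,2}=\Theta((1\pm G)/2)$ and $|a\rangle=\sqrt2\,\Pi_a\Omega_0$ for $a=1,2$. Then $\Pi_1$ and all four operators $|a\rangle\langle b|$ lie in $\mathcal K$. The two vectors are orthonormal $SO(4)$ singlets, and on their span

$$
h=\begin{pmatrix}-U/2&-2m\\-2m&U/2\end{pmatrix}.
$$

The lowest eigenvalue is $-w$, with $w=\sqrt{U^2/4+4m^2}$. Its eigenvector is $\cos\varphi|1\rangle+\sin\varphi|2\rangle$, with $\tan2\varphi=4m/U$. The spin triplet has projector $\Pi_1-|1\rangle\langle1|$, energy $-U/2$ and $\mathbf J^2=j_0\in\{0,2\}$. All other energies are at least $-m$. Therefore

$$
e^{-\tau (h+w)+\kappa\mathbf J^2}=\nu\Pi_1+(\cos^2\varphi-\nu)|1\rangle\langle1|+\sin\varphi\cos\varphi\,\big(|1\rangle\langle2|+|2\rangle\langle1|\big)+\sin^2\varphi\,|2\rangle\langle2|+O\big(e^{-\tau(w-m)}\big),
$$

where $\nu=e^{\kappa j_0-\tau(w-U/2)}$ and the remainder lies in $\mathcal V$.

For $\kappa\le\delta m^2$, the limit of $\nu$ as $U\to\infty$ is at most $e^{-2\delta m^2}<1$. For large $U$, each $|a\rangle\langle b|$ then has a coefficient of at least $\sin^2\varphi$, so the explicit terms lie in $2\sin^2\varphi\,|\Omega_0\rangle\langle\Omega_0|+\mathcal K$. This interior margin is of order $U^{-2}$ and absorbs the exponentially small remainder. This proves (S2).

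### Random network representation

Let $\beta=M\tau$ with $M\ge3L$. The points $(x,j)$, with $j\in\mathbb Z_M$, form a square lattice on a cylinder. Expand $Z=\operatorname{Tr}e^{-\beta H}$ in the $V_x$ by the Dyson series. A plaquette between rungs $x$ and $x+1$ is *occupied* if its time interval contains at least one factor $V_x$.

Let $Z_\omega$ collect the terms whose set of occupied plaquettes is $\omega$. All terms are non-negative, so $\mathbb P(\omega)=Z_\omega/Z$ is a probability. We claim that, for every set $S$ of plaquettes,

$$
\mathbb P(S\subset\omega)\le p^{|S|},\qquad p=C\sqrt\delta .\tag{S3}
$$

First consider a ground state $\Psi$ of a Hubbard ladder whose hoppings are $O(\lambda)$, with $\lambda\geq 1$. Let $\Pi$ project onto site $i$ being empty or doubly occupied, and let $K_i$ be the hopping terms at $i$. Put $X=\gamma\Pi$ for a Majorana operator $\gamma$ at $i$. Then

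$$
0\le\langle X^\dagger[H,X]\rangle\le-\tfrac U2\|\Pi\Psi\|^2+2\|K_i\|\,\|\Pi\Psi\| ,
$$

so $\|\Pi\Psi\|\le C\lambda/(1+U)$. A hop changes the parity of site $i$. Its expectation is therefore $O(\|\Pi\Psi\|)$, and $|\langle V_x\rangle|\le C\lambda/(1+U)$. (For $H$ itself, the trial state $S_i^z\Psi$ has excitation energy $-\langle K_i\rangle/8\langle (S^z_i)^2\rangle=O(1/U)$. This is the optimality stated in the main text.)

Now multiply each $V_x$ inside $S$ by $\lambda$. The resulting sum $Z_\lambda$ is at least $\lambda^{|S|}\,\mathbb P(S\subset\omega)Z$. It equals $\operatorname{Tr}\prod_je^{-\tau H_j}$, where $H_j=H-(\lambda-1)\sum_{x\in S_j}V_x$ and $S_j$ is the $j$th row of $S$. By the variational principle, the ground energy of $H_j$ lies at most $C\lambda^2|S_j|/(1+U)$ below that of $H$. Hölder's inequality for traces gives

$$
Z_\lambda\le\prod_j\big(\operatorname{Tr}e^{-\beta H_j}\big)^{1/M}\le Z\prod_{j:\,S_j\neq\emptyset}16^{L/M}e^{C\lambda^2\delta|S_j|}.
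$$

The choice $\lambda=\delta^{-1/2}$ proves (S3). We now fix $\delta$ so that $p$ is a sufficiently small absolute constant. This fixes $\kappa$.

Each $\omega$ defines a graph. Join the four corners of every occupied plaquette. The resulting *clusters*, including isolated points, are the vertices. The edges are the time segments that border no occupied plaquette. Place each vertex at a point of its cluster. Draw each edge as a constant-speed path between its vertices, consisting of its segment and shortest lattice paths inside the two clusters.

An edge $e$ carries the factor $e^{-\tau h_x}$ in $Z_\omega$. Replacing this by $e^{-\tau h_x}\Gamma_x(g_e)$ defines a function $W$ of the variables $g_e\in SU(2)$, with $W(1)=Z_\omega$. Replacing it by $e^{-\tau h_x+\kappa\mathbf J_x^2}\Gamma_x(g_e)$ defines a function $F$, which is non-negative by (S2).

Both functions are gauge invariant at every vertex. Indeed, the operator belonging to a horizontal run of occupied plaquettes commutes with a common rotation of its rungs. Moreover, $e^{-\kappa\mathbf J^2}$ is the average of $\Gamma(g)$ against a heat kernel. Hence

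$$
W=\text{convolution of }F\ge0\text{ with a fixed heat kernel in every }g_e .\tag{S4}
$$

### Screening of smooth gauge fields

This section applies to any finite graph drawn with piecewise linear edges. Let $B$ be an open square of side $3$. Assume (S4), with $F\not\equiv0$ continuous and gauge invariant at the vertices in $B$.

For a smooth $\mathfrak{su}(2)$-valued one-form $A$, let $\Phi(A)>0$ be the value of $W$ on the parallel transports of $A$. It is invariant under $A\mapsto A^g=g^{-1}Ag+g^{-1}dg$ whenever $g=1$ outside a compact subset of $B$.

Convolution with the heat kernel amounts to adding independent white noise to $A$ along each edge. The Cameron–Martin formula therefore gives

$$
\frac{\Phi(A+b)}{\Phi(A)}=\big\langle e^{j(b)-\|b\|^2/2}\big\rangle_A,\qquad \|b\|^2=(b,b)=K_0\sum_e\int_0^1|b_e(s)|^2ds .\tag{S5}
$$

Here $b_e$ is the pull-back of $b$ to $e$, and $K_0\propto1/\kappa$ is the inverse noise variance. The real variable $j(b)$ is the pairing of $b$ with the noise. The average $\langle\cdot\rangle_A$ is the noise law reweighted by $F$, which is a probability measure because $F\ge0$.

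Suppose that

$$
\|b\|^2\le Ks^2\sup|b|^2\quad\text{if $b$ is supported in $B$ and in a square of side }s\ge r .\tag{S6}
$$

*Fix $K$, $\zeta>0$ and smooth fields $A$ and $b$, with $b$ compactly supported in $B$. There is $r>0$, depending only on $K$, $\zeta$ and the fields on $\bar B$, such that (S6) implies*

$$
\Phi(A+b)\le(1+\zeta)\,\Phi(A).\tag{S7}
$$

In the proof, constants may depend on $K$ and on the fields, but not on $r$, $F$ or the graph.

*Step 1: every field is an average of gauge transforms.* For $r\le s\le1$, call $b$ an *$s$-bump* if $|b|+s|\nabla b|\le C/s$ and it admits the following cutoff $\chi$. The function $\chi$ is smooth, satisfies $0\le\chi\le1$ and $|\nabla\chi|\le C/s$, equals $1$ on the support of $b$, and is compactly supported in a square of side $Cs$ inside $B$.

Write $12b+8A=\sum_{\alpha,\nu}u^\alpha_\nu\mathbf e_\alpha dx_\nu$, and take $\Lambda=C/s\geq2\sup_B|u|$. Choose uniformly at random $\alpha\in\mathbb Z_3$, $\nu\in\{1,2\}$, a sign $\pm$ and a phase $\phi\in\{0,\pi/2,\pi,3\pi/2\}$. Set

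$$
g=\sqrt{1-v^2}+v\,(\mathbf e_{\alpha+1}\cos\psi+\mathbf e_{\alpha+2}\sin\psi),\qquad \psi=\phi\pm\Lambda x_\nu,\qquad v=\chi\sqrt{(1\mp u^\alpha_\nu/\Lambda)/2}.
$$

The average of $A^g-A$ over $\phi$ is $-v^2(A+A^\alpha\mathbf e_\alpha\pm\Lambda\mathbf e_\alpha dx_\nu)$, with no summation. The remaining averages give $\frac{\chi^2}2(\frac u6-\frac43A)=b$. Thus

$$
a_g:=A^g-A-b\quad\text{satisfies}\quad\mathbb E_g\,a_g=0,\qquad\|a_g\|\le C ,\tag{S8}
$$

where the last bound follows from $|a_g|\le C/s$ and (S6).

Jensen's inequality in (S5) gives

$$
\log\Phi(A)=\log\Phi(A^g)\ge\log\Phi(A+b)+\langle j(a_g)\rangle_{A+b}-\tfrac12\|a_g\|^2 .
$$

Averaging over $g$ yields $\Phi(A+b)\le C\Phi(A)$. Consequently $\langle e^{\pm j(b)}\rangle_A\le C$ for every bump.

Let $\Phi_n$ be the $n$th derivative of $\Phi$ at $A$, divided by $\Phi(A)$. By (S5) and Hölder's inequality, $\Phi_1$ and $\Phi_2$ are bounded on bumps, uniformly in their scales.

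*Step 2: $\Phi$ is almost convex.* Put $Df=df+[A,f]$. Differentiating gauge invariance gives the Ward identities

$$
\Phi_{n+1}(Df,b_1,\dots,b_n)=-\sum_k\Phi_n(b_1,\dots,[b_k,f],\dots,b_n).\tag{S9}
$$

Let $a=\sum a^\alpha_\nu\mathbf e_\alpha dx_\nu$ be smooth and compactly supported in $B$, and let $s$ be small. Take a smooth partition of unity $\rho_z$, indexed by $z\in s\mathbb Z^2$, with $\sum_z\rho_z(x)(x-z)=0$. Bilinear hat functions convolved with an even mollifier at scale $s$ have this property. Let $\chi_z$ be a cutoff at scale $s$ that equals $1$ near the support of $\rho_z$. For $i=(z,\alpha,\nu)$ define

$$
f_i=\chi_z\,\frac{x_\nu-z_\nu}{s}\,\mathbf e_{\alpha+1},\qquad k_i=\tfrac12\rho_z\,a^\alpha_\nu\,\mathbf e_{\alpha+2},
$$

keeping only the $O(s^{-2})$ indices with $k_i\ne0$. Then $Df_i$ and $Dk_i$ are $s$-bumps, and pointwise

$$
\sum_if_i\otimes k_i=0,\qquad s\sum_i[Df_i,k_i]=a .\tag{S10}
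$$

Define the real random variable

$$
Q_s=s\sum_i\big[j(Df_i)\,j(Dk_i)-(Df_i,Dk_i)\big].
$$

We show that

$$
\langle Q_sQ_{s'}\rangle_A=\Phi_2(a,a)+O(s'/s)\qquad(r\le s'\le s).\tag{S11}
$$

Fix a term of $Q_s$ and write $b_1=Df_i$, $b_2=Dk_i$. Let $(f',k')$ label a term of $Q_{s'}$. By (S5), the expectation of their product is obtained by differentiating $e^{(b,b')}\Phi(A+b+b')/\Phi(A)$ twice in $b$ and twice in $b'$. It consists of $\Phi_4(Dk',Df',b_1,b_2)$, four terms of the type $(b_1,Df')\,\Phi_2(b_2,Dk')$, and two of the type $(b_1,Df')(b_2,Dk')$.

An $s$-bump multiplied by a cutoff at scale $s'$, or commuted with $f'$ or $k'$, is $s'/s$ times an $s'$-bump. Also, $\Phi_2(b_2,Dk')=-\Phi_1([b_2,k'])$. Each of the six contraction terms is therefore $O((s'/s)^2)$.

For the remaining term, two applications of (S9) give

$$
\begin{aligned}
\Phi_4(Dk',Df',b_1,b_2)={}&-\Phi_3([Df',k'],b_1,b_2)\\
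&+\Phi_2([[b_1,k'],f'],b_2)+\Phi_2(b_1,[[b_2,k'],f'])\\
&+\Phi_2([b_1,k'],[b_2,f'])+\Phi_2([b_1,f'],[b_2,k']).
\end{aligned}
$$

The second line sums to zero over $(f',k')$, by (S10). The third line is $O((s'/s)^2)$. Like the contraction terms, it vanishes unless the supports overlap, which happens for $O(s'^{-2})$ pairs of terms. The total error is thus $O\big(ss'\cdot s'^{-2}(s'/s)^2\big)=O(s'/s)$.

By (S9) and (S10), the first line sums to

$$
-s\sum_i\Phi_3(Dk_i,Df_i,a)=\Phi_2(a,a)-s\sum_i\Phi_1([[a,k_i],f_i])=\Phi_2(a,a).
$$

This proves (S11).

Take $N$ successive dyadic scales $s_n\ge r$, which is possible for small $r$. Since $\langle(\sum_nQ_{s_n})^2\rangle_A\ge0$, we obtain

$$
\Phi_2(a,a)\ge-C/N .\tag{S12}
$$

*Step 3: conclusion.* Apply (S12) with $a=a_g$ at the backgrounds $A+b+\lambda a_g$, for $0\le\lambda\le1$. The constants are uniform on these finitely many segments, and $\Phi\le C\Phi(A)$ on them by Step 1. Taylor's formula gives

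$$
\Phi(A)=\Phi(A^g)\ge\Phi(A+b)+\Phi'(A+b)[a_g]-C\Phi(A)/N .
$$

The linear term averages to zero by (S8). Taking $N$ large proves (S7).

### Coarse gauge fields and good blocks

Return to the network. Tile the cylinder by squares of side $\ell$, with $M$ a large multiple of $\ell$. Adjacent tiles are joined by *links* $l$, which carry oriented variables $u_l\in\mathbb Z_4$. We assign a smooth field $A[u]$ to each configuration.

Away from discs of radius $\ell/4$ around the tile corners, put $A[u]=\frac\pi2u_l\,\mathbf e_3\,d\chi_l$ in a narrow strip along the side crossed by $l$, and zero elsewhere. Here $\chi_l$ is a fixed smooth unit step at scale $\ell$, and $u_l\in\{0,1,2,3\}$ for a fixed orientation.

On an annulus around a corner, the circulation equals $\frac\pi2q\,\mathbf e_3$ modulo $2\pi\mathbf e_3$, with $q\in\{0,1,2,3\}$. Fix a smooth vortex $A_q\propto\mathbf e_3$ with this circulation and with curvature supported inside the disc, taking $A_0=0$. On the annulus $A[u]=A_q^{g}$ for some $g$ with values in $e^{\mathbb R\mathbf e_3}$. Since $SU(2)$ is simply connected, $g$ extends smoothly to the disc, and this defines $A[u]$ there. We fix one extension for each of the finitely many patterns, with $A[0]=0$.

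If $u'-u$ is a lattice gradient, then $A[u']$ and $A[u]$ are gauge equivalent. Outside the discs their difference is closed with periods in $2\pi\mathbb Z\,\mathbf e_3$, which gives an abelian gauge transformation. On each annulus, this agrees with the transformation relating the two fillings, up to a constant that fixes $A_q$. It therefore extends to the discs.

Thus $\Phi[u]:=\Phi(A[u])$ is a gauge-invariant function of the finitely many links near the ladder, and $\Phi[0]=Z_\omega$.

Changing $u_l$ changes $A[u]$ only in a compact subset of the block $B_l$ of side $3\ell$ centred on $l$. We now verify (S6) for most blocks, in units of $\ell$.

Use a grid of squares of side $\rho=r\ell$. Call a square *regular* if, for every $n\geq1$, it meets fewer than $\rho^2/n^5$ clusters of $n$ plaquettes. Call $l$ *good* if all grid squares within distance $\ell$ of $B_l$ are regular.

Clusters near a good block have $n<\rho^{2/5}$. Each has $O(n)$ incident edges and adds $O(n)$ to their lengths. The squared lengths of the edges meeting any square of side $s\ell\ge\rho$ in the block therefore sum to at most $Cs^2\ell^2(1+\sum_nn^3/n^5)$. This is (S6), with $K=CK_0$ independent of $r$.

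Given $0<\zeta<1$, we fix $r$ so that (S7) holds for all of the finitely many local patterns. Changing a good link then changes $\Phi$ by a factor of at most $1+\zeta$.

Bad links are rare. An irregular square meets $k_n=\lceil\rho^2/n^5\rceil$ disjoint connected sets of $n$ occupied plaquettes, for some $n\le\lceil\rho^{2/5}\rceil$. (For a larger cluster, take a connected subset.) The unions $S$ of such families satisfy

$$
\sum_Sp^{|S|}\le\sum_n\frac{[\rho^2(Cp)^n]^{k_n}}{k_n!}\le\sum_{n\geq1}2^{-nk_n}\longrightarrow0\qquad(\rho\to\infty).
$$

Fix $\ell$ so large that this sum, added over the $O(r^{-2})$ squares near a block, is below $\zeta$. Call links *separated* if their mutual distances exceed $20\ell$. Their sets $S$ are then disjoint, so (S3) gives

$$
\mathbb P(n\text{ given separated links are bad})\le\zeta^n .\tag{S13}
$$

Let $\mathsf A_l$ denote the average over $u_l$, and put $\mathsf D_l=1-\mathsf A_l$. For separated good links we claim that

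$$
|\mathsf D_{l_1}\cdots\mathsf D_{l_n}\Phi[u]|\le\zeta^n\,\Phi[u].\tag{S14}
$$

No edge meets two of their blocks. Convolve $F$ only on the edges meeting $B_{l_1}$, evaluate these edges on $A[u]$, and freeze all other edge variables. By (S7), applying $\zeta\pm\mathsf D_{l_1}$ leaves a non-negative function of the frozen variables. This function is still gauge invariant in the other blocks, so the argument can be repeated. We find $\prod_i(\zeta\pm_i\mathsf D_{l_i})\Phi\ge0$ for every choice of signs. The plain average of these numbers is $\zeta^n\Phi$. Their average weighted by the product of the signs is $\mathsf D_{l_1}\cdots\mathsf D_{l_n}\Phi$, which proves (S14).

### Peierls estimate

Call a connected set $\mathcal C$ of links *frustrated* if $u$ is not a gradient on it. Let $n(\mathcal C)$ be its number of good links. Every set of links has a separated subset containing at least a fraction $1/N_0$ of it, where $N_0$ is an absolute constant. Define

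$$
\mathcal E=\sum_{\mathcal C\text{ frustrated}}w(\mathcal C),\qquad w(\mathcal C)=(3\cdot2^6)^{|\mathcal C|}\,\zeta^{n(\mathcal C)/N_0}.
$$

We show that

$$
\Phi[u]\ge(1-4\mathcal E)\,\Phi[0].\tag{S15}
$$

Insert $1=\mathsf A_l+\mathsf D_l$ on every good link. This gives $\Phi=\sum_X\Phi_X$, where $X$ consists of the bad links and the links carrying $\mathsf D_l$. Each $\Phi_X$ is gauge invariant and depends only on $u|_X$. Hence $\Phi_X[u]=\Phi_X[0]$ unless $X$ has a frustrated component.

Apply inclusion–exclusion to the frustrated components. Consider the sum of $\Phi_X$ over those $X$ that have given sets $\mathcal C_1,\dots,\mathcal C_k$ as components. If this sum is not empty, it equals $\Phi$ acted on by $\mathsf D_l$ on their good links and by $\mathsf A_l$ on at most $6\sum_i|\mathcal C_i|$ adjacent links, all of which are good.

Use (S14) on a separated subset of the links carrying $\mathsf D_l$. Each remaining $\mathsf D_l$ costs a factor of at most $3$, and each $\mathsf A_l$ at most $2$. The modulus of the sum is thus at most $\prod_iw(\mathcal C_i)\,\Phi$. It follows that

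$$
|\Phi[u]-\Phi[0]|\le(e^{\mathcal E}-1)\,(\Phi[u]+\Phi[0]).
$$

This gives (S15) for $\mathcal E\le1$. For $\mathcal E>1$, (S15) follows from $\Phi\ge0$.

Summing (S13) over the possible bad subsets of $\mathcal C$ gives

$$
\mathbb E\,w(\mathcal C)\le\big(C\zeta^{1/N_0}\big)^{|\mathcal C|},\tag{S16}
$$

with $C$ absolute. We take $\zeta$ to be a sufficiently small absolute constant. The constants have now been chosen in the order $\delta,\kappa,\zeta,r,\ell$, all independently of $U$, $L$ and $\beta$.

### Spin gap, charge gap and the rung string

For an interval $I$ of rungs, let $R_I=\prod_{x\in I}R_x$. Write $\operatorname{Tr}(R_Ie^{-\beta H})=\sum_\omega Z^I_\omega$. Every term is non-negative, because $R_I\in\mathcal K$.

Represent $R_I$ by a horizontal cut that crosses the first time segments of $I$ and ends at plaquette centres. Suppose that no closed path inside a cluster has a non-zero signed number of crossings with the cut. Rotate each point by $\mathbf e_3$ raised to the crossing number of a path from its vertex. This removes $R_I$ from the clusters. Hence $Z^I_\omega=W(g^I)$, where $g^I_e$ is $\mathbf e_3$ raised to the crossing number of the drawn edge $e$.

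*The whole ladder.* Let $I$ contain all rungs. Let $u=1$ on one full row of time-directed links, and $u=0$ elsewhere. Then $A[u]$ is flat and has the same holonomy as the cut. Thus $Z^I_\omega=\Phi[u]$, unless a cluster winds around the cylinder.

By (S3), a winding cluster has probability at most $CLe^{-M}$. A frustrated set must also wind, so (S16) gives $\mathbb E\,\mathcal E\le CLe^{-M/\ell}$. By (S15),

$$
\operatorname{Tr}\big[(1-\operatorname{Re}R_I)\,e^{-\beta H}\big]\le CL\,e^{-\beta/(\ell\tau)}Z .
$$

The operator $1-\operatorname{Re}R_I$ is non-negative. Every non-singlet multiplet contains a state with $J^z=1/2$ or $J^z=1$, on which this operator is at least $1$. Letting $\beta\to\infty$ shows that every non-singlet state lies at least

$$
\Delta_0=\frac1{\ell\delta(1+U)}\tag{S17}
$$

above the ground energy $E_0$. We choose the constants so that this holds for all three actions.

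All ground states are therefore spin and pseudospin singlets, and have $N_\uparrow=N_\downarrow=L$. Lieb's theorem states that for $U>0$ the half-filled ground state on a connected bipartite graph with equal sublattices is unique [17]. At $U=0$ it is unique because no one-particle energy vanishes. We denote it by $\Omega$.

*A general interval.* Let $u=1$ on the time-directed links between the two tile corners nearest to the ends of the cut, and $u=0$ elsewhere. A frustrated set now either surrounds one of these corners or winds around the cylinder. By (S3), (S13), (S16) and Markov's inequality, the following hold together with probability at least $1/2$ for large $M$:

- No cluster winds, and no cluster contains or surrounds an end of the cut.
- The blocks within distance $3\ell$ of the two ends are good.
- $\mathcal E\le1/8$.

Outside the discs of radius $3\ell$ around the ends, the cut and $A[u]$ are flat and have the same holonomies. After a gauge transformation, their edge variables differ only on the edges meeting these discs. There are at most $C\ell^2$ such edges.

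The heat kernel is bounded above and below, so by (S4) each of these edges changes $W$ by a bounded factor. On the above event we therefore have $Z^I_\omega\ge c\,\Phi[u]\ge cZ_\omega/2$. Summing over $\omega$ and letting $\beta\to\infty$ gives

$$
\langle\Omega|R_I|\Omega\rangle\ge c>0 .\tag{S18}
$$

For the mixed action, this is part (ii) for rung cells.

### Lee–Yang property

Put $\sigma_{i\downarrow}=\epsilon_i(1-2n_{i\downarrow})$ and $\sigma_{i\uparrow}=-\epsilon_i(1-2n_{i\uparrow})$. The interaction becomes $-\frac U4\sum_i\sigma_{i\uparrow}\sigma_{i\downarrow}$, and

$$
\sigma_{i\uparrow}+\sigma_{i\downarrow}=4\epsilon_iS_i^z,\qquad\sigma_{i\uparrow}-\sigma_{i\downarrow}=4\epsilon_i\eta^z_i .\tag{S19}
$$

Let $H'=H-E_0$. *For any operators $\sigma_1,\dots,\sigma_n$ among the $\sigma_{is}$ and any times $\tau_k\ge0$,*

$$
\langle\Omega|(1+z_1\sigma_1)e^{-\tau_1H'}(1+z_2\sigma_2)\cdots e^{-\tau_{n-1}H'}(1+z_n\sigma_n)|\Omega\rangle\ne0\quad\text{if all }\operatorname{Re}z_k>0.\tag{S20}
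$$

This is a time-dependent counterpart of the fermionic Lee–Yang theorem [11]. We prove it by the method of Lieb and Sokal [18]. We repeatedly use Hurwitz's theorem: a locally uniform limit of zero-free holomorphic functions on a domain is zero-free or vanishes identically.

First consider free spin-down fermions at finite $\beta$, with factors $1+z\sigma$ on every site at finitely many times. If no $z$ equals $1$, the trace is a non-zero multiple of $\det(1+T)$. Here $T$ is a product of one-particle propagators and diagonal matrices with entries $(1-z\epsilon_i)/(1+z\epsilon_i)$.

The propagators preserve the form $\sum_i\epsilon_i|v_i|^2$, because the hopping is bipartite. The diagonal matrices strictly decrease it on every non-zero vector. Hence $Tv=-v$ is impossible, and the trace is non-zero. Hurwitz's theorem, applied to one variable at a time, removes the restriction $z\neq1$. For spin up the same argument applies with the opposite form.

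In a Trotter product, the interaction contributes factors $1+a\,\sigma_{i\uparrow}\sigma_{i\downarrow}$ with $a\ge0$. Each arises from $(1+z\sigma_{i\uparrow})(1+z'\sigma_{i\downarrow})$ by the substitution

$$
P=P_0+P_1z+P_2z'+P_{12}zz'\;\longmapsto\;P_0+aP_{12}.
$$

For $\varepsilon>0$, the roots of $z\mapsto P(\varepsilon+z,\varepsilon+z)$ have negative real parts. The product of two such roots is not in $(-\infty,0]$. Hence $P(\varepsilon,\varepsilon)+aP_{12}\ne0$, and this also holds when $P_{12}=0$. Letting $\varepsilon\to0$ shows that the substitution preserves the absence of zeros, unless it gives the zero polynomial. The latter is excluded for fine Trotter steps, since the final constant term tends to $Z>0$.

Finally, set the unused variables to zero, divide by the constant term, and take the Trotter limit and $\beta\to\infty$. This proves (S20).

### Singlet gap

Suppose that the lowest positive eigenvalue $E$ of $H'$ is smaller than $\Delta_0$. Its spectral projector $\Pi_E$ then contains only $SO(4)$ singlets. For weights $w_k>0$, consider

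$$
\psi(z)=(1+zw_1\sigma_1)e^{-\tau_1H'}\cdots(1+zw_n\sigma_n)\Omega .
$$

The span of all such vectors is invariant under $H$ and under every occupation number. Hopping connects all configurations with $N_\uparrow=N_\downarrow=L$, so the span is this entire sector. We can therefore choose $\psi$ with $\Pi_E\psi\not\equiv0$.

We work in the occupation basis, in which $H$ and $\Omega$ are real. The real polynomial $q(z)=\Omega^{\mathsf T}\psi(z)$ has $q(0)=1$. It is even, because the symmetry $c_{is}\mapsto\epsilon_ic^\dagger_{is}$ reverses every $\sigma$.

Near zero, write $\phi(z)=\Pi_E\psi(z)/q(z)=z^k\phi_k+O(z^{k+1})$, with $\phi_k$ real and non-zero. We have $\psi(0)=\Omega$, and $\psi'(0)$ is a sum of spin and pseudospin triplets by (S19). Hence $k\ge2$.

Let $P_T(z,z')=\psi(z)^{\mathsf T}e^{-TH'}\psi(z')$. As $T\to\infty$, uniformly near the origin,

$$
\log P_T=\log q(z)+\log q(z')+e^{-TE}\big[\phi(z)^{\mathsf T}\phi(z')+o(1)\big].
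$$

For $\operatorname{Re}z'>0$, (S20) places all roots of $P_T(\cdot,z')$ in the closed left half-plane. Thus $\operatorname{Re}\partial_z\log P_T\ge0$ for small imaginary $z$. For such $z$ the ratio $q'/q$ is imaginary, so $\operatorname{Re}[\phi'(z)^{\mathsf T}\phi(z')]\ge0$.

Take $z=i\varepsilon$ and $z'=\varepsilon e^{i\vartheta}$, and let $\varepsilon\to0$. We obtain $\operatorname{Re}(i^{k-1}e^{ik\vartheta})\ge0$ for all $|\vartheta|<\pi/2$, which is false for $k\ge2$. Therefore $\Delta\ge\Delta_0$, and part (i) is proved.

### Topological string order

For a set $X$ of distinct modes, let $\sigma_X$ be the product of their $\sigma$'s. We first show that $\langle\sigma_X\rangle\ge0$, by an argument familiar from the theory of stable polynomials [19].

The real polynomial $\sum_X\langle\sigma_X\rangle z^X$ has no zeros when all $\operatorname{Re}z>0$, by (S20). Differentiating in a variable, or setting it to zero, preserves this property or gives the zero polynomial.

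Suppose that $X$ is minimal with $\langle\sigma_X\rangle<0$. Choose a maximal proper subset $Y$ with a non-zero coefficient, which must be positive. Differentiate in the variables of $Y$ and set those outside $X$ to zero. What remains is $\langle\sigma_Y\rangle+\langle\sigma_X\rangle z^{X\setminus Y}$. This has a zero at positive arguments, a contradiction.

Both sites of the diagonal cell $k$ have $\epsilon_i=(-1)^k$. By (S19), $(-1)^dg_{S^z,P^\downarrow}(d)$ is therefore the average of sixteen correlators $\langle\sigma_X\rangle$. In one of them, the end operators are $\sigma_{(k+1,1)\downarrow}$ and $\sigma_{(k+d,0)\downarrow}$. These complete the string to the rungs $I=[k+1,k+d]$, so that $\sigma_X=R_I$ for the mixed action. Hence

$$
(-1)^dg_{S^z,P^\downarrow}(d)\ge\tfrac1{16}\langle R_I\rangle ,
$$

and (S18) completes part (ii).

### Decay of the complementary strings

Both correlators in part (iii) are combinations of at most sixteen expectations of operators $O=\sigma R_I\sigma'$. Here $R_I$ belongs to the mixed action, $|I|\ge d-2$, and $\sigma,\sigma'$ sit on the two rungs adjacent to $I$. We may assume that $d$ is large.

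Let $J'_x=\frac i2(\gamma_x^2\gamma_x^4+\tilde\gamma_x^2\tilde\gamma_x^4)$. This generator is odd under $R_x$, and $e^{i\pi J_x'}$ reverses every $\sigma$ on rung $x$. Put $Q=\sum_{x\le x_0}J_x'$, where $x_0$ is the midpoint of $I$.

The commutator $[H,Q]$ is bounded and supported at $x_0$ and $x_0+1$. Since $Q\Omega\perp\Omega$, we have $\|Q\Omega\|\le C/\Delta$.

We use the dressed charge of Ref. [20]. Let $\bar Q$ be the average of $e^{isH}Qe^{-isH}$ over a centred Gaussian time $s$ of variance $d$. Then

$$
\|\bar Q\Omega\|\le e^{-d\Delta^2/2}\,\|Q\Omega\| .
$$

The difference $\bar Q-Q$ is a time integral of the evolved operator $i[H,Q]$. By the Lieb–Robinson bound [21], restricting this evolution to the window $|x-x_0|\le d/4$ causes an error of at most $Ce^{-c(d/4-v|s|)}$, for some finite $v$. Times $|s|>d/(8v)$ have exponentially small Gaussian weight. Hence $\bar Q=Q+Y+O(e^{-cd})$, where $Y$ is Hermitian, even in the fermions, supported in the window and odd under $R_I$.

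The unitary $V=e^{i\pi(Q+Y)}$ thus satisfies $V\Omega=\Omega+O(e^{-cd})$. Write $V=e^{i\pi Q_1}e^{i\pi(Q_2+Y)}$, where $Q_1$ and $Q_2$ are the parts of $Q$ to the left of the window and inside it. Conjugation by $R_I$ inverts both factors, because $e^{2\pi iJ'_x}=1$. The end operator $\sigma$ anticommutes with the first factor. Therefore $OV=-V^{-1}O$, and

$$
\langle O\rangle=\langle OV\rangle+O(e^{-cd})=-\langle V^{-1}O\rangle+O(e^{-cd})=-\langle O\rangle+O(e^{-cd}).
$$

This proves part (iii) and completes the proof of the theorem.
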